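\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Long-time asymptotics for the defocusing \\
integrable discrete nonlinear Schr\"odinger equation \\
via Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yamane's long-time asymptotic formula for the
defocusing Ablowitz-Ladik equation. The Riemann-Hilbert problem is not deformed.
We take the Wronskian of its solution with a pair of Fresnel integrals and apply
Cauchy's theorem in a thin strip. The two oscillating terms of order $t^{-1/2}$
appear as residues, and the error is improved from $O(t^{-1}\log t)$ to
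$O(t^{-3/2+\varepsilon})$.
\end{abstract}

\tableofcontents
\bigskip
\hrule

\section{Introduction}

This article concerns the defocusing integrable discrete nonlinear
Schr\"odinger equation (IDNLS) of Ablowitz and Ladik (\cite{AL1, AL2, APT}),
\begin{equation}
 i\frac{d}{dt}R_n+(R_{n+1}-2R_n+R_{n-1})-|R_n|^2(R_{n+1}+R_{n-1})=0,
 \quad n\in\mathbb{Z}.
\label{eq:IDNLS}
\end{equation}
The \textit{inverse scattering transform} expresses its solution through a
Riemann-Hilbert problem on the unit circle, whose jump oscillates rapidly when
$t$ is large.

For the continuous nonlinear Schr\"odinger equation (NLS), the long-time formula
was found by Zakharov and Manakov (\cite{ZMa}), and Its (\cite{Its}) related it
to parabolic cylinder functions. Rigorous proofs and higher order expansions came
with the \textit{nonlinear steepest descent method} of Deift and Zhou
(\cite{DIZ, DZ, DZhigher}). By that method Yamane (\cite{Y}) proved that a
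solution of \eqref{eq:IDNLS} with a rapidly decreasing initial value,
$\sup_n|R_n(0)|<1$, satisfies
\begin{equation}
 R_n(t)=\sum_{j=1}^2 C_jt^{-1/2}e^{-i(p_jt+q_j\log t)}+O(t^{-1}\log t)
\label{eq:intro}
\end{equation}
uniformly for $n/t$ in compact subsets of $(-2,2)$, where $C_j, p_j, q_j$ are
explicit functions of $n/t$. The remaining regions are treated in \cite{Y2}.
Chen, Fan and He (\cite{CFH}) used the $\bar\partial$ version of the method
(see \cite{DMM}) to admit initial values with less decay, with the error
$O(t^{-3/4})$. Stewart (\cite{St}) dealt with small solutions without inverse
scattering, also with a larger error than in \eqref{eq:intro}.

We prove \eqref{eq:intro}, including the values of the constants and the
uniformity, with the error $O(t^{-3/2+\varepsilon})$. The statement is in
\S\ref{sec:main}, where we also correct two slips in the constants printed in
\cite{Y}. The proof has three steps.
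\begin{itemize}
\item A Neumann series bounds the solution of the original Riemann-Hilbert
 problem in $L^2$. It also lets us replace the reflection coefficient by a
 trigonometric polynomial (\S\ref{sec:row}).
\item Near each saddle point, two Fresnel integrals satisfy the jump condition
 \textit{exactly} (\S\ref{sec:fresnel}, \S\ref{sec:local}).
\item The Wronskian of two solutions has no jump, so Cauchy's theorem applies to
 it. This gives one integral identity (\S\ref{sec:wronskian}), from which both
 the error estimate and the leading term follow (\S\ref{sec:residues}).
\end{itemize}
Most of the work in \cite{Y} and \cite{CFH} goes into extending the triangular
factors of the jump, moving them to a new contour, separating the contributions
of small crosses and bounding the resulting resolvents. None of these steps
occurs below. We solve no $\bar\partial$ problem and no small norm problem, and
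we quote no asymptotic formula for special functions. Apart from classical
analysis, we use only the inverse scattering transform itself, as recalled in
\S\ref{sec:ist}.

Several ingredients are borrowed. The $L^2$ bound is standard for defocusing
problems (see \cite{DZSob}), and the use of $z^2$ as the variable is found in
\cite{CFH}. Our scalar function $d$ is the reciprocal of the function $\delta$
of \cite{DZ, Y} up to a constant. The Fresnel integrals are integral
representations of the parabolic cylinder functions of \cite{Its}, and the
Wronskian corresponds to one entry of the usual quotient of a solution by a
parametrix. Local solutions whose exponent varies with the spectral parameter
were used for generalized sine kernels in \cite{KKMST, Koz}. Approximation by
trigonometric polynomials of growing degree was used for Toeplitz determinants in
\cite{DIK}. A different way of avoiding steepest descent contours, by real
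variable estimates, is due to Varzugin and Do (\cite{Do, Var}).

\section{Inverse scattering for the defocusing IDNLS}
\label{sec:ist}

We recall the facts that we need from \cite[Chap.~3]{APT}, with the
normalization used in \cite[\S2]{Y}. Assume
\begin{align}
 &\sup_n|R_n(0)|<1,
 \label{eq:small}\\
 &\sum_{n\in\mathbb{Z}}|n|^k|R_n(0)|<\infty\quad\mbox{for every }k\in\mathbb{N}.
 \label{eq:rapid}
\end{align}
Then \eqref{eq:IDNLS} has a unique global solution in $\ell^1$. For $|z|=1$, the
difference equation
\[
 X_{n+1}=\begin{bmatrix} z&\overline{R_n(0)}\\ R_n(0)&z^{-1}\end{bmatrix}X_n
\]
has a unique solution asymptotic to ${}^t(z^n,0)$ as $n\to-\infty$. As
$n\to\infty$ it is asymptotic to ${}^t(a(z)z^n,b(z)z^{-n})$, and $r=b/a$ is the
\textit{reflection coefficient}. It is smooth, $r(-z)=-r(z)$, and $|r|<1$.

Set $\varphi(z)=\frac12it(z-z^{-1})^2-n\log z$. There is a unique matrix function
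$m(z)$, analytic in $|z|\ne1$ and continuous up to the circle from both sides,
such that
\begin{equation}
 m_+=m_-\begin{bmatrix}1-|r|^2&-e^{-2\varphi}\bar r\\ e^{2\varphi}r&1\end{bmatrix}
 \mbox{ on }|z|=1,\qquad m(\infty)=I.
\label{eq:RHP}
\end{equation}
The plus side is the \textit{outside}. The solution of \eqref{eq:IDNLS} is
\begin{equation}
 R_n(t)=-\lim_{z\to0}z^{-1}m_{21}(z).
\label{eq:reconst}
\end{equation}

\section{Main result}
\label{sec:main}

Fix $V_0$ with $0<V_0<2$. We work in the region
\begin{equation}
 |n|\le(2-V_0)t.
\label{eq:region}
\end{equation}
Put $z=e^{-ix/2}$ and define
\[
 \rho(x)=\frac{r(z)}{z},\quad
 \nu(x)=-\frac{1}{2\pi}\log(1-|\rho(x)|^2),\quad
 \Phi(x)=nx+2t(\cos x-1).
\]
The functions $\rho$ and $\nu$ are smooth and $2\pi$-periodic, and
$e^{2\varphi}=e^{i\Phi}$. Modulo $2\pi$, the saddle points of $\Phi$ are
\[
 x_1=\pi-\arcsin\frac{n}{2t},\qquad x_2=\arcsin\frac{n}{2t}.
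\]
We have $\Phi''(x_j)=\sigma_j\Lambda$, where
\[
 \sigma_j=(-1)^{j-1},\qquad \Lambda=\sqrt{4t^2-n^2}.
\]
For $j=1,2$, set $\nu_j=\nu(x_j)$ and
\begin{align}
 \Theta_j&=\Phi(x_j)+\frac{\sigma_j\pi}{4}+\sigma_j\nu_j\log\frac{\Lambda^3}{t^2}
   -\int_{x_2}^{x_1}(\nu(y)-\nu_j)\cot\frac{y-x_j}{2}\,dy,
 \label{eq:Theta}\\
 L_j&=\frac{\rho(x_j)}{\sqrt{2\pi\Lambda}}\,e^{\pi\nu_j/2}\,
   \Gamma(1-i\sigma_j\nu_j)\,e^{i\Theta_j}.
 \label{eq:L}
\end{align}
The following theorem will be proved in \S\ref{subsec:proof}.

\begin{theorem}
\label{thm:main}
Assume \eqref{eq:small} and \eqref{eq:rapid}. For every $\varepsilon>0$, the
solution of \eqref{eq:IDNLS} satisfies
\begin{equation}
 R_n(t)=L_1+L_2+O(t^{-3/2+\varepsilon})\quad\mbox{as }t\to\infty,
\label{eq:main}
\end{equation}
uniformly in the region \eqref{eq:region}. In particular the error is
$O(t^{-1}\log t)$.
\end{theorem}

Since $x_j$ and $\Lambda/t$ depend only on $n/t$, the term $L_j$ has the form
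shown in \eqref{eq:intro}, with $p_j=-\Phi(x_j)/t$ and $q_j=-\sigma_j\nu_j$. Its
modulus is $(\nu_j/\Lambda)^{1/2}$.

\begin{remark}
\label{rem:constants}
In the notation of \cite{Y}, which is recalled in \S\ref{subsec:compare}, we have
\begin{equation}
 L_j=-2\,\delta(0)\,\beta_j(\delta_j^0)^{-2}S_j^{-2}M_j.
\label{eq:Yform}
\end{equation}
This is the leading term of \cite[Theorem~3.1]{Y} after two corrections (we refer
to the arXiv version). First, the prefactor printed there is $-\delta(0)/(\pi i)$
instead of $-2\delta(0)$. The reason is that a factor $1/(2\pi i)$ is counted
twice in passing from Proposition~12.1 to Proposition~12.2 of that paper.
Second, the factor $1/(2\pi)$ in the formula for $\widehat\delta_j(S_j)$ in
\cite[\S3]{Y} should be $1/(2\pi i)$, in accordance with the definition in
\cite[\S8]{Y}. As a check on our normalization, the part of $L_1+L_2$ that is
linear in $\rho$ is the stationary phase approximation of
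$(2\pi)^{-1}\int_0^{2\pi}\rho e^{i\Phi}dx$, the solution of the linearized
problem.
\end{remark}

From now on $t$ is large. The positive constants $C, c$ and the symbol $O$ are
uniform in the region \eqref{eq:region}. Powers and logarithms take their
principal values.

\section{A Riemann-Hilbert problem for one row}
\label{sec:row}

\subsection{An a priori bound}

Let $\HH$ be the space of functions on $\mathbb{C}\setminus\mathbb{R}$ of the
form
\[
 g(x)=\sum_{k\ge0}g_k^\pm e^{\pm ikx}\quad(\pm\im x>0),\qquad
 \|g\|_\HH^2=\sum_{k\ge0}(|g_k^+|^2+|g_k^-|^2)<\infty.
\]
It is a sum of two Hardy spaces. Each $g\in\HH$ has boundary values $g_\pm$ from
$\pm\im x>0$ in the sense of $L^2(\mathbb{R}/2\pi\mathbb{Z})$, and
$g(\pm i\infty)=g_0^\pm$. By the Schwarz inequality,
\begin{equation}
 |g(x)|\le C\|g\|_\HH\,|\im x|^{-1/2}\qquad(0<|\im x|\le1).
\label{eq:hardy}
\end{equation}

Since $r$ is odd and \eqref{eq:RHP} is uniquely solvable, $m(-z)$ is the
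conjugate of $m(z)$ by $\mathrm{diag}(1,-1)$. Hence
\[
 u=m_{22},\qquad v=-z^{-1}m_{21}
\]
are functions of $z^2=e^{-ix}$, and they belong to $\HH$. The outside of the
circle corresponds to $\im x>0$. With $f=\rho e^{i\Phi}$, the second row of
\eqref{eq:RHP} gives
\begin{align}
 &u_+-u_-=\bar f\,v_-,\qquad v_--v_+=f\,u_+,
 \label{eq:jump}\\
 &u(i\infty)=1,\qquad v(i\infty)=0,
 \label{eq:norm}
\end{align}
and \eqref{eq:reconst} becomes $R_n(t)=v(-i\infty)$.

\begin{lemma}
\label{lem:apriori}
Fix $\rho_0<1$. For any $2\pi$-periodic $f$ with $\|f\|_\infty\le\rho_0$, the
problem \eqref{eq:jump}, \eqref{eq:norm} has a unique solution $u,v\in\HH$, and
$\|u\|_\HH+\|v\|_\HH\le C$. The number $\mathcal{R}[f]=v(-i\infty)$ satisfies
\[
 |\mathcal{R}[f]-\mathcal{R}[\tilde f]|\le C\|f-\tilde f\|_\infty
\]
for any two such functions. Here $C$ depends only on $\rho_0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2$ onto the span of $e^{ikx}$,
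$k\ge1$. The problem is equivalent to
\[
 u_+=1+\Pi(\bar fv_-),\qquad v_-=(1-\Pi)(fu_+),
\]
the functions $u_-$ and $v_+$ being then given by \eqref{eq:jump}. This system has
the form $(1-K_f)(u_+,v_-)=(1,0)$ in $L^2\oplus L^2$, with $\|K_f\|\le\rho_0$ and
$\|K_f-K_{\tilde f}\|\le\|f-\tilde f\|_\infty$. By the Neumann series the solution
is unique, bounded and Lipschitz continuous in $f$. Finally, $\mathcal{R}[f]$ is
the mean value of $v_-$.
\end{proof}

We record two algebraic facts. Write $g^*(x)=\overline{g(\bar x)}$. By complex
conjugation, \textit{if $(u,v)$ satisfies \eqref{eq:jump}, then so does
$(v^*,u^*)$}. Next, if both $(u,v)$ and $(\tilde u,\tilde v)$ satisfy
\eqref{eq:jump} on an interval, then their Wronskian has no jump there:
\begin{equation}
 \tilde u_+v_+-\tilde v_+u_+=\tilde u_+v_--\tilde v_-u_+
 =\tilde u_-v_--\tilde v_-u_-.
\label{eq:nojump}
\end{equation}

\subsection{Truncation and analytic continuation}
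\label{subsec:truncation}

Fix $\alpha$ with $0<\alpha<1/2$ and set
\[
 N=t^\alpha,\qquad \eta=1/N,\qquad \tau=Nt^{-1/2}.
\]
Let $\rho_N=\sum_{|k|\le N}\hat\rho_ke^{ikx}$ be the partial Fourier sum of
$\rho$. Since $\rho$ is smooth, $\|\rho-\rho_N\|_{C^1}$ decays faster than any
power of $t$. Replacing $\rho$ by $\rho_N$ changes
$\mathcal{R}[\rho e^{i\Phi}]-L_1-L_2$ by
\begin{equation}
 O\bigl(\|\rho-\rho_N\|_\infty+t^{-1/2}\log t\cdot\|\rho-\rho_N\|_{C^1}\bigr),
\label{eq:truncerror}
\end{equation}
as is seen from Lemma~\ref{lem:apriori}, \eqref{eq:Theta} and \eqref{eq:L}.
\textit{Until the end of \S\ref{subsec:proof} we therefore write $\rho$ for
$\rho_N$, and $f,\nu,\Theta_j,L_j$ are formed from it.}

In the strip $B=\{|\im x|\le\eta\}$ we have
$|\rho'|\le e\sum|k\hat\rho_k|\le C$. Hence $|\rho|\le\rho_0$ in $B$ for some
fixed $\rho_0<1$. The formula $\nu=-(2\pi)^{-1}\log(1-\rho\rho^*)$ then extends
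$\nu$ analytically to $B$. As $\nu$ is real on $\mathbb{R}$, we get
\begin{equation}
 |\nu|+|\nu'|\le C,\qquad |\im\nu|\log t\le C\eta\log t\le C\qquad\mbox{in }B.
\label{eq:nu}
\end{equation}

\section{Two Fresnel integrals}
\label{sec:fresnel}

In this section $\sigma=\pm1$, and $\nu$ is a complex parameter in a bounded
subset of $\{|\im\nu|<1/2\}$. Set
\[
 \kappa=-i\sigma\nu,\qquad c_\sigma=\frac{e^{i\sigma\pi/4}}{\sqrt{2\pi}},\qquad
 \mu_\sigma(\nu)=c_\sigma e^{\pi\nu/2}\,\Gamma(1+\kappa).
\]
Then $|\re\kappa|<1/2$ and $c_\sigma\int_{-\infty}^\infty e^{-i\sigma y^2/2}dy=1$.
We introduce the improper integrals
\begin{align*}
 U(s)&=c_\sigma\int_{-\infty}^\infty e^{-i\sigma y^2/2}(\sigma s+y)^\kappa\,dy
   &&(\im s\ne0),\\
 G(s)&=c_\sigma\int_0^\infty e^{isy-i\sigma y^2/2}\,y^\kappa\,dy
   &&(\im s\ge0),
\end{align*}
and put
\[
 V(s)=-G(s)\quad(\im s>0),\qquad V(s)=e^{\pi\nu}G(-s)\quad(\im s<0).
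\]

\begin{lemma}
\label{lem:fresnel}
The functions $U$ and $V$ are analytic in $(s,\nu)$ for $\im s\ne0$, continuous up
to $\im s=0$ from each side, and bounded by $C(1+|s|)^{3/2}$. For real $s$,
\begin{equation}
 U_+-U_-=(1-e^{-2\pi\nu})e^{-i\sigma s^2/2}V_-,\qquad
 V_--V_+=e^{i\sigma s^2/2}U_+.
\label{eq:UVjump}
\end{equation}
For $\im s\ne0$,
\begin{align}
 U(s)&=(\sigma s)^\kappa+O\bigl(|\im s|^{-2+\re\kappa}\bigr),
 \label{eq:U}\\
 V(s)&=\frac{\mu_\sigma(\nu)}{is}(\sigma s)^{-\kappa}
   +O\bigl(|\im s|^{-3-\re\kappa}\bigr).
 \label{eq:V}
\end{align}
\end{lemma}

\begin{proof}
Let $Y\ge2|s|+1$. In $|y|\ge Y$, the exponent in either integral has a derivative
of modulus at least $|y|/2$. One integration by parts shows that this range
contributes $O(Y^{-1/2})$. The range $|y|\le Y$ contributes $O(Y^{3/2})$, and the
singularity there is at worst an inverse square root. This proves the first
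assertion.

For real $s$, substitute $\xi=\sigma s+y$ in $U_\pm$. For $\xi<0$ the boundary
value of the power is $e^{\pm i\sigma\pi\kappa}|\xi|^\kappa=e^{\pm\pi\nu}|\xi|^\kappa$.
Splitting the integral at $\xi=0$, we obtain
\[
 e^{i\sigma s^2/2}U_\pm(s)=G(s)+e^{\pm\pi\nu}G(-s),
\]
and \eqref{eq:UVjump} follows.

To prove \eqref{eq:U}, set $w(y)=(\sigma s+y)^\kappa$ and
\[
 w_1(y)=\frac{w(y)-w(0)}{y}=\int_0^1w'(\lambda y)\,d\lambda,\qquad
 E(y)=\int_0^ye^{-i\sigma\xi^2/2}d\xi.
\]
The function $E$ is bounded, and $w_1,w_1'\to0$ as $y\to\pm\infty$. Two
integrations by parts give
\[
 U(s)-w(0)=c_\sigma\int_{-\infty}^\infty ye^{-i\sigma y^2/2}w_1\,dy
 =i\sigma c_\sigma\int_{-\infty}^\infty E\,w_1''\,dy.
\]
This yields \eqref{eq:U}, because
\[
 \|w_1''\|_{L^1}\le\tfrac12\|w'''\|_{L^1}
 \le C\int_{-\infty}^\infty|\sigma s+y|^{-3+\re\kappa}dy
 \le C|\im s|^{-2+\re\kappa}.
\]

Lastly, $|e^{-i\sigma y^2/2}-1|\le y^2/2$ and Euler's integral give
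\[
 G(s)=c_\sigma\Gamma(1+\kappa)(-is)^{-1-\kappa}+O\bigl((\im s)^{-3-\re\kappa}\bigr)
 \qquad(\im s>0).
\]
Since $(\mp is)^{-\kappa}=e^{\pm\pi\nu/2}(\sigma s)^{-\kappa}$ for $\pm\im s>0$, we
get \eqref{eq:V} in both half-planes.
\end{proof}

\section{Saddle points and local solutions}
\label{sec:local}

\subsection{An analytic partition of unity}

Define $\omega\in(0,\pi/4)$ by $\cos2\omega=1-V_0/2$, so that
$|x_1-\pi|=|x_2|\le\pi/2-2\omega$. Set
\[
 I_2=[-\tfrac\pi2-\omega,\tfrac\pi2+\omega],\qquad I_1=\pi+I_2,\qquad
 B_j=\{x\in B;\ \re x\in I_j\}.
\]
The only saddle point in $I_j$ is $x_j$, and
\begin{equation}
 \omega\le\sigma_j(x-x_{3-j})\le2\pi-\omega\qquad(x\in I_j).
\label{eq:separation}
\end{equation}
We introduce
\[
 \theta_j(x)=\frac{1}{1+\exp(\sigma_jN\cos x)},\qquad\theta_1+\theta_2=1.
\]
In $B$ we have $|\im(N\cos x)|\le\sinh1<\pi/2$, so the exponential has a positive
real part. Hence $\theta_j$ is analytic in $B$, $|\theta_j|\le1$, and
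\begin{equation}
 |\theta_j(x)|\le e^{-N\sin\omega}\quad
 \mbox{if $x\in B$ and $\re x$ is not interior to $I_j+2\pi\mathbb{Z}$}.
\label{eq:theta}
\end{equation}
This bound decays faster than any power of $t$. It applies to $\theta_j$ on the
vertical sides of the rectangle $B_j$, and to $1-\theta_j(x_j)=\theta_{3-j}(x_j)$.

\subsection{Scaling}

The function $2\sigma_j(\Phi(x)-\Phi(x_j))/(x-x_j)^2$ is entire and positive on
$I_j$. Let $s_j(x)$ be its square root multiplied by $x-x_j$. Then
\[
 \Phi=\Phi(x_j)+\tfrac12\sigma_js_j^2,\qquad s_j'(x_j)=\sqrt\Lambda,
\]
and $s_j'>0$ on $I_j$ because $s_js_j'=\sigma_j\Phi'$. The function $t^{-1/2}s_j$
depends on $(n,t)$ only through $n/t$, which ranges over a compact set. It is
therefore analytic in a fixed neighborhood of $I_j$, where its derivative has real
part at least $c$. For large $t$ it follows that
\begin{equation}
 c\sqrt t\,|x-x_j|\le|s_j(x)|\le C\sqrt t\mbox{ in }B_j,\qquad
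 \frac{\im s_j(x)}{\im x}\ge c\sqrt t\mbox{ in }B_j\setminus\mathbb{R}.
\label{eq:s}
\end{equation}

Evaluate the functions of \S\ref{sec:fresnel} at $\sigma=\sigma_j$, $s=s_j(x)$ and
$\nu=\nu(x)$, and set
\begin{equation}
 u_j(x)=U,\qquad v_j(x)=\rho(x)e^{i\Phi(x_j)}V.
\label{eq:localsol}
\end{equation}
By \eqref{eq:nu}, \eqref{eq:s} and Lemma~\ref{lem:fresnel}, these functions are
analytic and $O(t)$ in $B_j\setminus\mathbb{R}$, and continuous up to $I_j$ from
each side. On $I_j$ we have $1-e^{-2\pi\nu}=|\rho|^2$ and
$f=\rho e^{i\Phi(x_j)}e^{i\sigma_js_j^2/2}$. Thus \eqref{eq:UVjump} shows that
\textit{$(u_j,v_j)$ satisfies \eqref{eq:jump} exactly on $I_j$.}

\subsection{A scalar function}

For $x\notin[x_2,x_1]+2\pi\mathbb{Z}$, set
\begin{equation}
 d(x)=\exp\left(\frac{1}{2i}\int_{x_2}^{x_1}\nu(y)\cot\frac{y-x}{2}\,dy\right).
\label{eq:d}
\end{equation}
It is analytic and periodic, and
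\begin{equation}
 d^*=1/d,\qquad d(i\infty)\,d(-i\infty)=1,\qquad |d|^{\pm1}\le C.
\label{eq:dprop}
\end{equation}
The last bound holds because, for $\im x\ne0$, the function
$|\im\cot\frac{y-x}{2}|$ is a Poisson kernel in $y$, with integral $2\pi$ over a
period.

\begin{lemma}
\label{lem:h}
There is an analytic function $h_j$ in $B_j$ such that $|h_j|\le C$,
\begin{equation}
 d=h_j\cdot(\sigma_js_j)^{-i\sigma_j\nu}\quad\mbox{in }B_j\setminus\mathbb{R},
\label{eq:h}
\end{equation}
and $e^{i\Phi(x_j)}h_j(x_j)^2=e^{i\Theta_j-i\sigma_j\pi/4}$.
\end{lemma}

\begin{proof}
Set
\[
 J(x)=\int_{x_2}^{x_1}(\nu(y)-\nu(x))\cot\frac{y-x}{2}\,dy,\qquad
 \ell_j(x)=\sigma_js_j(x)\frac{\sin\frac12(x-x_{3-j})}{\sin\frac12(x-x_j)}.
\]
By \eqref{eq:nu} and periodicity, $J$ is analytic and bounded in $B$. By
\eqref{eq:separation}, $t^{-1/2}\ell_j$ is positive on $I_j$. It depends only on
$x$ and $n/t$, so $\log\ell_j$ is analytic and equal to $\frac12\log t+O(1)$ in
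$B_j$. In view of \eqref{eq:nu},
\[
 h_j=\exp\bigl(i\sigma_j\nu\log\ell_j-iJ/2\bigr)
\]
is analytic and bounded there. For $x\in I_j$ with $\sigma_j(x-x_j)>0$, integration
of the cotangent gives
\begin{equation}
 d(x)=e^{-iJ(x)/2}
 \left(\frac{\sin\frac12(x-x_j)}{\sin\frac12(x-x_{3-j})}\right)^{-i\sigma_j\nu(x)}.
\label{eq:dreal}
\end{equation}
This is \eqref{eq:h} for such $x$, and the general case follows by analytic
continuation. Finally, $\ell_j(x_j)=2\sqrt\Lambda\cos x_2=\Lambda^{3/2}/t$, which
gives the value of $h_j(x_j)^2$.
\end{proof}

We set
\[
 \gamma_j(x)=\rho(x)e^{i\Phi(x_j)}h_j(x)^2\mu_{\sigma_j}(\nu(x)).
\]
This function is analytic and bounded in $B_j$, and by \eqref{eq:L}
\begin{equation}
 \gamma_j(x_j)=\sqrt\Lambda\,L_j.
\label{eq:gamma}
\end{equation}

\section{Wronskians and Cauchy's theorem}
\label{sec:wronskian}

Let $\Sigma$ consist of one period of each of the lines $\im x=\pm\eta$. The lower
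line is oriented to the right and the upper one to the left. Let
$\Sigma_j\subset\Sigma$ (modulo $2\pi$) be the union of the horizontal sides of
$B_j$. We write
\[
 \|g\|^2=\frac{1}{2\pi}\int_\Sigma|g|^2\,|dx|.
\]
Notice that $\|g^*\|=\|g\|\le\|g\|_\HH$ for $g\in\HH$. By \eqref{eq:s},
\begin{equation}
 |s_j|^{-1}\le|\im s_j|^{-1}\le C\tau\quad\mbox{on }\Sigma_j.
\label{eq:tau}
\end{equation}
A trigonometric polynomial $F=\sum F_ke^{-ikx}$ satisfies
\begin{equation}
 \sum|F_k|^2e^{2|k|\eta}\le\|F\|^2\le2\sum|F_k|^2e^{2|k|\eta}.
\label{eq:F}
\end{equation}

\begin{proposition}
\label{prop:key}
Assume that $u,v\in\HH$ satisfy \eqref{eq:jump}, but not necessarily
\eqref{eq:norm}, and that $\|u\|_\HH+\|v\|_\HH=O(1)$. Set $P=u/d$ and $Q=vd$. Then
\begin{equation}
 \int_\Sigma FQ\,dx=\sum_{j=1}^2\int_{\Sigma_j}F\,\frac{\theta_j\gamma_j}{is_j}\,P\,dx
 +O\bigl(\tau^2\|Q\|+\tau^3\bigr),
\label{eq:key}
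\end{equation}
uniformly for all trigonometric polynomials $F$ with $\|F\|\le1$.
\end{proposition}

\begin{proof}
By \eqref{eq:dprop}, $P$ and $Q$ belong to $\HH$ and have bounded norms. Consider
\[
 W_j=h_j\,(u_jv-v_ju)\quad\mbox{in }B_j\setminus\mathbb{R}.
\]
By \eqref{eq:nojump}, its two boundary values in $L^2(I_j)$ agree. Apply Cauchy's
theorem to $F\theta_jW_j$ in the upper and lower halves of $B_j$. The integrals
along $I_j$ cancel. On the vertical sides, with $y=|\im x|$, we have
\[
 |W_j|\le Cty^{-1/2},\qquad |F|\le C(\eta-y)^{-1/2},\qquad
 |\theta_j|\le e^{-N\sin\omega}.
\]
The first bound comes from \eqref{eq:hardy}, and the second from \eqref{eq:F} and
the Schwarz inequality. Since $\int_0^\eta y^{-1/2}(\eta-y)^{-1/2}dy=\pi$, we obtain
\begin{equation}
 \int_{\Sigma_j}F\theta_jW_j\,dx=O(te^{-N\sin\omega})=O(\tau^3).
\label{eq:cauchy}
\end{equation}

Next we evaluate $W_j$ on $\Sigma_j$. Put $\kappa=-i\sigma_j\nu(x)$. We have
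$c\le|\im s_j|\le|s_j|\le C\sqrt t$ there, and $|\re\kappa|\log t\le C$ by
\eqref{eq:nu}. Hence $(\sigma_js_j)^{\pm\kappa}$ and $|\im s_j|^{\pm\re\kappa}$ are
bounded. Using first \eqref{eq:localsol} and \eqref{eq:h}, and then \eqref{eq:U},
\eqref{eq:V} and \eqref{eq:tau}, we find
\begin{align*}
 W_j&=(\sigma_js_j)^{-\kappa}U\,Q
   -\rho e^{i\Phi(x_j)}h_j^2(\sigma_js_j)^\kappa V\,P\\
 &=\bigl(1+O(\tau^2)\bigr)Q-\Bigl(\frac{\gamma_j}{is_j}+O(\tau^3)\Bigr)P.
\end{align*}
Substitute this into \eqref{eq:cauchy}, bound the errors by the Schwarz inequality,
and sum over $j$. By \eqref{eq:theta} and $\theta_1+\theta_2=1$, the sum
$\sum_j\int_{\Sigma_j}F\theta_jQ\,dx$ differs from $\int_\Sigma FQ\,dx$ by
$O(e^{-N\sin\omega})$. This proves \eqref{eq:key}.
\end{proof}

\section{Reconstruction via residues}
\label{sec:residues}

\subsection{Estimates on $\Sigma$}

Integrals like the left-hand side of \eqref{eq:key} determine an element of $\HH$
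up to a constant. We need this fact in the following form.

\begin{lemma}
\label{lem:dual}
Let $g\in\HH$. If $|\frac{1}{2\pi}\int_\Sigma Fg\,dx|\le M\|F\|$ for every
trigonometric polynomial $F$, then $\|g-g(\pm i\infty)\|\le\sqrt2\,M$ for either
sign.
\end{lemma}

\begin{proof}
The number $c_k=\frac{1}{2\pi}\int_\Sigma e^{-ikx}g\,dx$ equals $-g_k^+$ for $k>0$
and $g_{-k}^-$ for $k<0$, while
\begin{equation}
 c_0=\frac{1}{2\pi}\int_\Sigma g\,dx=g(-i\infty)-g(i\infty).
\label{eq:c0}
\end{equation}
Hence $\|g-g(\pm i\infty)\|^2=\sum|c_k|^2e^{-2|k|\eta}$. Let $S$ be a finite partial
sum of this series, and take $F_k=\bar c_ke^{-2|k|\eta}$ for the indices in it. The
assumption and \eqref{eq:F} give $S\le M\sqrt{2S}$.
\end{proof}

Now let $(u,v)$ be the solution of \eqref{eq:jump}, \eqref{eq:norm}, and set
$P=u/d$, $Q=vd$. Lemma~\ref{lem:apriori} allows us to apply
Proposition~\ref{prop:key}. With $d_0=d(-i\infty)$, we have by \eqref{eq:dprop}
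\begin{equation}
 P(i\infty)=d_0,\qquad Q(i\infty)=0,\qquad Q(-i\infty)=d_0\,\mathcal{R}[f].
\label{eq:values}
\end{equation}

\begin{proposition}
\label{prop:PQ}
We have $\|Q\|=O(\tau)$ and $\|P-d_0\|=O(\tau^2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:tau}, the right-hand side of \eqref{eq:key} is $O(\tau\|P\|+\tau^2)$.
Lemma~\ref{lem:dual} gives
\begin{equation}
 \|Q-Q(\pm i\infty)\|\le C(\tau\|P\|+\tau^2).
\label{eq:boot}
\end{equation}
The first estimate follows, since $Q(i\infty)=0$ and $\|P\|=O(1)$.

The derivation of \eqref{eq:boot} does not use \eqref{eq:norm}, so it applies to the
solution $(v^*,u^*)$ of \eqref{eq:jump} as well. As $d^*=1/d$, the pair $(P,Q)$ is
then replaced by $(Q^*,P^*)$. Therefore
\[
 \|P-P(i\infty)\|=\|P^*-P^*(-i\infty)\|\le C(\tau\|Q\|+\tau^2)\le C\tau^2.
 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof}

Take $F$ constant in \eqref{eq:key}. By \eqref{eq:c0}, \eqref{eq:values},
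\eqref{eq:tau} and Proposition~\ref{prop:PQ},
\[
 2\pi d_0\,\mathcal{R}[f]
 =d_0\sum_{j=1}^2\int_{\Sigma_j}\frac{\theta_j\gamma_j}{is_j}\,dx+O(\tau^3).
\]
By \eqref{eq:theta} and \eqref{eq:s}, we may add the vertical sides of $B_j$ to
$\Sigma_j$ at the cost of $O(e^{-N\sin\omega})$. The only singularity of the
integrand in $B_j$ is the simple zero $x_j$ of $s_j$, where $s_j'=\sqrt\Lambda$.
Since $|d_0|\ge c$, the residue theorem, \eqref{eq:theta} and \eqref{eq:gamma} yield
\[
 \mathcal{R}[f]=\sum_{j=1}^2\frac{\theta_j(x_j)\gamma_j(x_j)}{\sqrt\Lambda}+O(\tau^3)
 =L_1+L_2+O(t^{-3/2+3\alpha}).
\]
By \eqref{eq:truncerror} the same formula holds for the original function $\rho$,
for which $\mathcal{R}[f]=R_n(t)$. As $\alpha>0$ can be arbitrarily small,
\eqref{eq:main} is proved. \qed

\begin{remark}
Suppose only that $r\in C^7$, and take $\alpha=1/6$. Then
$\|\rho-\rho_N\|_\infty=O(N^{-13/2})$, $\|\rho-\rho_N\|_{C^1}=O(N^{-11/2})$ and
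$\tau^3=t^{-1}$. The same proof gives \eqref{eq:main} with the error $O(t^{-1})$.
This covers the case $r\in C^{10}$ mentioned in \cite[Remark~3.2]{Y}.
\end{remark}

\subsection{Comparison of the constants}
\label{subsec:compare}

It remains to verify \eqref{eq:Yform}. Here $\rho$ is again the original function.
Set $S_j=e^{-ix_j/2}$ and $T=e^{-\pi i/4}$. With integrals along minor arcs of the
unit circle, the quantities of \cite{Y} are defined by
\begin{align*}
 &\delta(z)=\exp\left(\frac{-1}{2\pi i}
   \left[\int_{S_1}^{S_2}+\int_{-S_1}^{-S_2}\right]
   \frac{\log(1-|r(\zeta)|^2)}{\zeta-z}\,d\zeta\right),\\
 &\chi_j(z)=\frac{1}{2\pi i}\int_T^{S_j}
   \log\frac{1-|r(\zeta)|^2}{1-|r(S_j)|^2}\,\frac{d\zeta}{\zeta-z},\\
 &\widehat\delta_j(z)=\delta(z)\left(\frac{z-S_j}{z-T}\right)^{-i\sigma_j\nu_j}
   e^{-\sigma_j\chi_j(z)},\qquad
  \beta_j=-\frac{i\sigma_jS_j}{2\sqrt\Lambda},\qquad
  D_j=\frac{\beta_j}{S_j-T},\\
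 &\delta_j^0=e^{-\varphi(S_j)}D_j^{i\sigma_j\nu_j}e^{\sigma_j\chi_j(S_j)}
   \widehat\delta_j(S_j),\qquad
  M_j=\frac{\sqrt{2\pi}\,e^{-3\pi i\sigma_j/4-\pi\nu_j/2}}
   {\bar r(S_j)\,\Gamma(i\sigma_j\nu_j)},
\end{align*}
where $M_j=0$ if $r(S_j)=0$. One has $\re D_j>0$.

The substitution $\zeta=\pm e^{-iy/2}$, $z=e^{-ix/2}$ gives
\[
 \delta(z)=\exp\left(\frac12\int_{x_2}^{x_1}\nu(y)
   \Bigl(1+i\cot\frac{y-x}{2}\Bigr)dy\right)=\frac{\delta(0)^{1/2}}{d(x)}.
\]
Let $x\to x_j$ through real values with $\xi=\sigma_j\sqrt\Lambda\,(x-x_j)>0$. Then
$(z-S_j)/(z-T)\sim D_j\xi$, so that
$\delta_j^0=e^{-\varphi(S_j)}\lim\delta(z)\xi^{-i\sigma_j\nu_j}$. Formula
\eqref{eq:dreal} does not require analyticity of $\nu$, and the quotient of sines in
it is asymptotic to $t\Lambda^{-3/2}\xi$. Hence
\[
 \delta(0)(\delta_j^0)^{-2}=e^{i\Phi(x_j)}\lim d(x)^2\xi^{2i\sigma_j\nu_j}
 =e^{i\Theta_j-i\sigma_j\pi/4}.
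\]
On the other hand, the reflection formula for $\Gamma$ and the identity
$|r(S_j)|^2=2e^{-\pi\nu_j}\sinh\pi\nu_j$ give
\[
 -2\beta_jS_j^{-2}M_j=\frac{e^{i\sigma_j\pi/4}}{\sqrt{2\pi\Lambda}}\,
 \rho(x_j)\,e^{\pi\nu_j/2}\,\Gamma(1-i\sigma_j\nu_j).
\]
The product of the last two formulas is \eqref{eq:Yform}.

\end{document}
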